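\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}

\title{A-upper motives and the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $X$ a projective homogeneous variety under a reductive
group $G$. For $p'$-inner $G$, De Clercq, Karpenko and Qu\'eguiner-Mathieu
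proved that the Chow motive of $X$ with coefficients in $\Z/p\Z$ is a sum of
Tate shifts of \emph{A-upper motives} of $G$. We give a short proof, which
compares two decompositions of the motive of $X\times X$ and cancels the motive
of $X$. It works for every reductive group, so that it also covers Karpenko's
theorems on inner and $p$-inner groups, as well as the groups of type
$^6\mathsf{D}_4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

With coefficients in $\Z/p\Z$, the Chow motive of a projective homogeneous
variety $X$ under a reductive group $G$ is, in a unique way, a sum of
indecomposable motives \cite{CM}. The description of these summands began with
Vishik's work on quadrics \cite{Vishik}. Karpenko showed that they are Tate
shifts of \emph{upper motives}, first for $G$ of inner type \cite{upper}, then
for $G$ becoming inner over a Galois extension of $p$-power degree
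\cite{outer}. For other groups this fails, because Artin motives intervene
\cite[\S3]{outer}. De Clercq, Karpenko and Qu\'eguiner-Mathieu therefore
introduced the larger class of \emph{A-upper motives}. Their structure theorem
\cite[Theorem 6.3]{DKQ} says that every indecomposable summand of $M(X)$ is a
Tate shift of an A-upper motive of $G$, provided that $G$ is \emph{$p'$-inner},
i.e., becomes inner over an extension of degree prime to $p$.

The proofs in \cite{upper}, \cite{outer} and \cite{DKQ} follow one plan. The
summand is extended to the function field of $X$, where an induction hypothesis
applies to the anisotropic kernel of $G$. Two correspondences found over this
field are then replaced by correspondences over the base field, whose
composition has to be shown not to be nilpotent. In \cite{DKQ} one needs in
addition a functor to Artin motives and a study of the summands of corestricted
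upper motives \cite[Theorem 5.6(a)]{DKQ}, which is where the hypothesis on $G$
is used.

The proof given here has none of these steps. It rests on the following
observation: if $N$ is a summand of $M(X)$ with $\Ch^0(\bar N)=0$, then
$M(X)\oplus N$ is a summand of $M(X\times X)$. By the Bruhat decomposition,
$M(X\times X)$ is also the sum of $M(X)$ and of \emph{positive} shifts of
motives of homogeneous varieties. Cancelling $M(X)$, we find $N$ inside these
positive shifts. We then shift back and repeat; the process can only stop at an
A-upper motive. No hypothesis on $G$ is needed. To our knowledge, the resulting
Theorem \ref{main} is new for groups which are neither $p$-inner nor
$p'$-inner, such as those of type $^6\mathsf{D}_4$ for $p=2,3$.

The decomposition of $M(X\times X)$ is due to Chernousov and Merkurjev
\cite{CM}, and was applied to the computation of motives by Garibaldi, Petrov
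and Semenov \cite[\S6]{shells}. It is the version over $X$ of the decomposition
of isotropic varieties \cite{CGM}, \cite{Brosnan} which the earlier proofs
quote. Composing a projector with the diagonal, as we do in Lemma
\ref{diag.lem}, is a device already present in Karpenko's construction of
correspondences (see \cite[\S4]{outer}). Lemma \ref{Higman.lem} is a motivic
form of a part of Higman's criterion for relative projectivity \cite{Higman}.

The article is organized as follows. In \S\ref{nota.section} we fix notation
and state the two general facts on motives that we quote; the earlier proofs
rely on both of them. In \S\ref{square.section} we recall, with a proof, the
decomposition of Chernousov and Merkurjev. The argument itself consists of the
two formal lemmas of \S\ref{retr.section} and of their application in
\S\ref{dec.section}. No result of \cite{DKQ} is used.

\section{Notation}
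\label{nota.section}

We fix a prime $p$ and set $\F=\Z/p\Z$. The base field $F$ is arbitrary.
Separable algebraic extensions $L/F$ are taken inside a fixed separable closure
$\bar F$, we put $\Gamma_L=\Gal(\bar F/L)$, and a bar denotes extension of
scalars to $\bar F$.

Chow groups $\Ch$ and Chow motives have coefficients in $\F$. As in
\cite[\S64]{EKM}, the motive $M(X)$ of a smooth projective variety is covariant
in $X$, and for connected $Z$
\[
\Hom\bigl(M(Z)\{i\},M(X)\bigr)=\Ch_{\dim Z+i}(Z\times X).
\]
We write $\F$ for $M(\Spec F)$, so that $\Ch^0(N)=\Hom(N,\F)$ for a motive $N$.
The structure morphism of $X$ induces $\varepsilon_X\colon M(X)\to\F$.
\emph{Summand} means direct summand, up to isomorphism.

For $L/F$ finite separable, $Y^F$ is the $L$-variety $Y$ regarded as an
$F$-variety. Pushing correspondences forward along
$Y\times_LY'\hookrightarrow Y\times_FY'$ gives the \emph{corestriction}
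$N\mapsto N^F$ on motives, an additive functor commuting with shifts
\cite[\S3]{outer}. Put $S=(\Spec L)^F$. Restriction to $L$ followed by
corestriction takes a variety $X$ to $X\times S$ and a correspondence $\alpha$
to $\alpha\otimes\id_{M(S)}$. Hence, for every $F$-motive $N$,
\begin{equation}
\label{corres.eq}
(N_L)^F=N\otimes M(S).
\end{equation}

Let $G$ be a (connected) reductive group over $F$. A \emph{projective
$G$-homogeneous variety} is the variety of parabolic subgroups of $G$ of a
given $\Gamma_F$-stable type. We let $E/F$ be the finite Galois extension such
that $\Gamma_E$ is the kernel of the $\ast$-action of $\Gamma_F$ on the Dynkin
diagram. It is the smallest extension over which $G$ is of inner type. We write
$\cV_G$ for the class of the $F$-varieties $Y^F$, where $F\subset L\subset E$
and $Y$ is a projective $G_L$-homogeneous variety.

We use two standard results on motives.

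\medskip
\noindent\emph{The Krull--Schmidt property} (\cite[Corollary 35]{CM},
\cite[Corollary 2.2]{outer}). Consider a finite disjoint union of
corestrictions of projective homogeneous varieties. Any summand of its motive
is a finite sum of indecomposable motives, unique up to order and isomorphism.
Since $M(Z)\{i\}$ is a summand of $M(Z\times\mathbb{P}^i)$, this applies to the
summands of finite sums of motives $M(Z)\{i\}$ with $Z\in\cV_G$ and $i\geq0$.

\medskip
\noindent\emph{The cellular decomposition} (\cite[Theorem 7.2]{CGM},
\cite[\S66]{EKM}, after \cite{cellular}). Let
$\emptyset=V_{-1}\subset V_0\subset\dots\subset V_r=V$ be closed subvarieties
of a smooth projective variety $V$. Suppose that each $V_j\setminus V_{j-1}$
has a flat morphism to a smooth projective variety $Z_j$, whose fiber at every
point is an affine space of dimension $n_j$ over the residue field. Then
$M(V)\simeq\bigoplus_jM(Z_j)\{n_j\}$.

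\section{The square of a homogeneous variety}
\label{square.section}

The result of this section comes from \cite{CM}. We include a proof in order to
exhibit the two features we need: the fields of definition lie in $E$, and only
the diagonal has shift zero.

Recall from \cite[\S\S3--4]{BT} or \cite[Exp.~XXVI]{SGA3} that for parabolic
subgroups $P$ and $P'$ of a reductive group over a field, the unipotent radical
$R_u(P)$ is split, $P\cap P'$ is smooth, and $(P\cap P')R_u(P)$ is parabolic.
Recall also Rosenlicht's theorem (see \cite[Theorem 1]{Brion}): a variety
homogeneous under a split solvable group is isomorphic to
$\mathbb{A}^n\times(\mathbb{A}^1\setminus0)^m$. For a split unipotent group one
has $m=0$, since the invertible functions on such a group are constant.

\begin{prop}[Chernousov--Merkurjev]
\label{square.prop}
For a projective $G$-homogeneous variety $X$, one has
\[
M(X\times X)\simeq M(X)\oplus\bigoplus_{j=1}^rM(Z_j)\{n_j\}
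\]
with $Z_j\in\cV_G$ and $n_j\geq1$. Each $Z_j$ has a morphism to $X$.
\end{prop}

\begin{proof}
Choose $P\in X(\bar F)$, and a maximal torus and a Borel subgroup
$T\subset B\subset P$. By the Bruhat decomposition, $\bar G$ has finitely many
orbits in $\bar X\times\bar X$, and each of them contains a point $(P,P')$ with
$T\subset P'$. Given $\gamma\in\Gamma_E$, pick $g\in G(\bar F)$ conjugating
$(\gamma T,\gamma B)$ to $(T,B)$. Then $g\gamma$ acts on the roots by the
$\ast$-action, that is, trivially. So it fixes $P$ and $P'$, and $\gamma$
preserves the orbit of $(P,P')$.

The stabilizer of this orbit in $\Gamma_F$ is thus $\Gamma_L$ for some
$L\subset E$, and the orbit descends to an $L$-variety $O$. The union of its
Galois conjugates descends to a locally closed subvariety of $X\times X$
isomorphic to $O^F$. Listed by increasing dimension, these subvarieties are the
successive differences of a filtration of $X\times X$ by closed subvarieties.

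Set $Q=(P\cap P')R_u(P)$ and consider the flat morphisms
\[
\bar O=\bar G/(P\cap P')\longrightarrow\bar G/Q\longrightarrow\bar G/P=\bar X.
\]
The first sends a pair $(P_1,P_2)$ to the parabolic subgroup
$(P_1\cap P_2)R_u(P_1)$, and the second sends a parabolic subgroup to the
unique member of $\bar X$ containing it. Both rules commute with $\Gamma_L$.
So the type of $Q$ is $\Gamma_L$-stable, and the morphisms descend to
$O\to Y\to X_L$, where $Y$ is projective $G_L$-homogeneous.

A point $y\in Y$ with residue field $K$ maps to a parabolic subgroup
$P_y\in X(K)$. The split unipotent $K$-group $R_u(P_y)$ fixes $y$, and so acts
on the fiber $O_y$. This action is transitive, because geometrically it is the
action of $R_u(P)$ on $Q/(P\cap P')$. By Rosenlicht's theorem,
$O_y\simeq\mathbb{A}^n_K$ with $n=\dim Q-\dim(P\cap P')$. The stratum $O^F$
therefore contributes $M(Y^F)\{n\}$ to the cellular decomposition of
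$M(X\times X)$.

The diagonal contributes $M(X)$. Conversely, if $n=0$, then the conjugate
parabolic subgroups $P$ and $P'$ both contain $Q$, hence a common Borel
subgroup. So they are equal, and $O$ is the diagonal.
\end{proof}

\begin{example}
Let $X$ be a smooth quadric of dimension $d\geq3$. There are three orbits: the
diagonal, the pairs of distinct points spanning a line of $X$, and the
remaining pairs. They give
$M(X\times X)\simeq M(X)\oplus M(Z)\{1\}\oplus M(X)\{d\}$, where $Z$ is the
variety of pointed lines of $X$.
\end{example}

\section{Two retractions}
\label{retr.section}

In this section $X$ is any smooth projective $F$-variety and $N$ is a summand
of $M(X)$. We fix $\iota\colon N\to M(X)$ and $\rho\colon M(X)\to N$ with
$\rho\iota=\id_N$.

\begin{lemma}
\label{diag.lem}
If $\Ch^0(\bar N)=0$, then $M(X)\oplus N$ is a summand of $M(X\times X)$.
\end{lemma}

\begin{proof}
Put $\pi=\iota\rho$. The element $\varepsilon_X\pi\in\Ch^0(X)$ vanishes over
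$\bar F$ by hypothesis. Since $\Ch^0(X)$ injects into $\Ch^0(\bar X)$, we have
$\varepsilon_X\pi=0$.

The diagonal $\delta\colon M(X)\to M(X)\otimes M(X)$ is a section of both
projections $\pr_1=\id\otimes\varepsilon_X$ and
$\pr_2=\varepsilon_X\otimes\id$. So the morphism
$\delta'=(\id\otimes\pi)\delta$ satisfies $\pr_1\delta'=0$ and
$\pr_2\delta'=\pi$. The composition
\[
M(X)\oplus N\xrightarrow{\ (\delta,\;\delta'\iota)\ }M(X\times X)
\xrightarrow{\ (\pr_1,\;\rho\,\pr_2)\ }M(X)\oplus N
\]
is therefore given by the invertible matrix
$\left(\begin{smallmatrix}\id&0\\ \rho&\id\end{smallmatrix}\right)$.
\end{proof}

\begin{lemma}
\label{Higman.lem}
If $X=Y^F$ for a variety $Y$ over a finite separable extension $L/F$, then $N$
is a summand of $(N_L)^F$.
\end{lemma}

\begin{proof}
Put $S=(\Spec L)^F$. The graph of the morphism $X\to S$ induces a section
$s\colon M(X)\to M(X)\otimes M(S)$ of $\id\otimes\varepsilon_S$. The
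composition
\[
N\xrightarrow{\ s\iota\ }M(X)\otimes M(S)
\xrightarrow{\ \rho\otimes\id\ }N\otimes M(S)
\xrightarrow{\ \id\otimes\varepsilon_S\ }N
\]
equals $\rho(\id\otimes\varepsilon_S)s\iota=\rho\iota=\id_N$. We conclude by
\eqref{corres.eq}.
\end{proof}

\section{Motivic decompositions}
\label{dec.section}

Let $G$ be any reductive group over $F$, with $E$ and $\cV_G$ as in
\S\ref{nota.section}.

\begin{dfn}[{\cite[Definitions 5.1 and 6.1]{DKQ}}]
An \emph{A-upper motive of $G$} is an indecomposable summand $N$ of $M(Z)$, for
some $Z\in\cV_G$, such that $\Ch^0(\bar N)\neq0$.
\end{dfn}

For $[E:F]$ prime to $p$, the following statement is \cite[Theorem 6.3]{DKQ}.

\begin{thm}
\label{main}
Let $G$ be a reductive group over $F$ and $X$ a projective $G$-homogeneous
variety. Then each indecomposable summand of $M(X)$ is a Tate shift of an
A-upper motive of $G$.
\end{thm}

Write $\cC_G$ for the class of summands of finite sums of motives $M(Z)\{i\}$,
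with $Z\in\cV_G$ and $i\geq0$. By the Krull--Schmidt property, an
indecomposable member of $\cC_G$ is a summand of a single such $M(Z)\{i\}$.

For an intermediate field $K$ of $E/F$, the extension attached to $G_K$ is
$E/K$. So corestriction maps $\cC_{G_K}$ to $\cC_G$. In the other direction,
restriction maps $\cC_G$ to $\cC_{G_K}$. Indeed, for $Y$ over $L\subset E$, the
$K$-variety $(Y^F)_K$ is the disjoint union of the $(Y_{L'})^K$, where $L'$
runs over the field factors of $L\otimes_FK$; and these embed in $E$ over $K$,
because $E/F$ is Galois.

\begin{lemma}
\label{shift.lem}
If $N\in\cC_G$ and $\Ch^0(\bar N)=0$, then $N\{-1\}\in\cC_G$.
\end{lemma}

\begin{proof}
We use induction on $[E:F]$, for all $F$ and $G$ at once. We may assume that
$N$ is indecomposable. Then it is a summand of some $M(Y^F)\{i\}$, with $Y$
projective $G_L$-homogeneous, $F\subset L\subset E$ and $i\geq0$. For $i\geq1$
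there is nothing to prove, so let $i=0$.

Suppose that $L=F$, as is always the case when $[E:F]=1$. Lemma \ref{diag.lem}
and Proposition \ref{square.prop} give, for some motive $N'$,
\[
M(Y)\oplus N\oplus N'\simeq M(Y\times Y)\simeq
M(Y)\oplus\bigoplus_jM(Z_j)\{n_j\},
\]
with $Z_j\in\cV_G$ and $n_j\geq1$. The Krull--Schmidt property allows us to
cancel $M(Y)$. Thus $N\{-1\}$ is a summand of $\bigoplus_jM(Z_j)\{n_j-1\}$, and
lies in $\cC_G$.

Suppose that $L\neq F$. Then $[E:L]<[E:F]$, and $N_L\{-1\}\in\cC_{G_L}$ by the
induction hypothesis. Hence $(N_L)^F\{-1\}\in\cC_G$. By Lemma \ref{Higman.lem},
$N\{-1\}$ is a summand of this motive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be an indecomposable summand of $M(X)$. Consider the pairs $(Z,i)$,
with $Z\in\cV_G$ and $i\geq0$, such that $N$ is a summand of $M(Z)\{i\}$. One
of them is $(X,0)$. For any of them, the composition $M(Z)\{i\}\to N\to M(X)$
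is a nonzero element of $\Ch_{\dim Z+i}(Z\times X)$, so that $i\leq\dim X$.

Choose a pair with maximal $i$. The motive $U=N\{-i\}$ is an indecomposable
summand of $M(Z)$. By maximality, $U\{-1\}\notin\cC_G$. So
$\Ch^0(\bar U)\neq0$ by Lemma \ref{shift.lem}, and $U$ is an A-upper motive of
$G$.
\end{proof}

\begin{rem}
The variety $Z$ can be chosen to have a morphism to $X$; in particular it
dominates $X$, as in \cite[Remark 6.6]{DKQ}. To see this, keep in each
$\cV_{G_K}$ only the varieties having a morphism to $X_K$. This condition is
preserved by restriction, by corestriction, and by the passage from $Y$ to the
$Z_j$ of Proposition \ref{square.prop}. So the proofs above apply unchanged.
\end{rem}

\begin{rem}
Suppose that $\Gal(E/F)$ is a $p$-group, and let $N$ be an A-upper motive of
$G$, given by a projector $\pi$ on $Z\in\cV_G$. The nonzero submodule
$\Ch^0(\bar N)$ of the transitive permutation $\F[\Gal(E/F)]$-module
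$\Ch^0(\bar Z)$ has a nonzero invariant vector, and so contains $[\bar Z]$.
Thus $\pi$ fixes $[Z]$ and $\Ch^0(N)\neq0$, which means that $N$ is the upper
motive of $Z$. In this case Theorem \ref{main} gives back the decompositions
into shifts of upper motives of \cite[Theorem 3.5]{upper} and
\cite[Theorem 1.1]{outer}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BT}
{\sc Borel, A., and Tits, J.}
\newblock Groupes r\'eductifs.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 27 (1965), 55--150.

\bibitem{Brion}
{\sc Brion, M.}
\newblock Homogeneous varieties under split solvable algebraic groups.
\newblock {\em Indag. Math. (N.S.) 32} (2021); arXiv:2101.12452.

\bibitem{Brosnan}
{\sc Brosnan, P.}
\newblock On motivic decompositions arising from the method of
Bia\l ynicki-Birula.
\newblock {\em Invent. Math. 161}, 1 (2005), 91--111.

\bibitem{CGM}
{\sc Chernousov, V., Gille, S., and Merkurjev, A.}
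\newblock Motivic decomposition of isotropic projective homogeneous varieties.
\newblock {\em Duke Math. J. 126}, 1 (2005), 137--159.

\bibitem{CM}
{\sc Chernousov, V., and Merkurjev, A.}
\newblock Motivic decomposition of projective homogeneous varieties and the
Krull-Schmidt theorem.
\newblock {\em Transform. Groups 11}, 3 (2006), 371--386.

\bibitem{DKQ}
{\sc De~Clercq, C., Karpenko, N., and Qu\'eguiner-Mathieu, A.}
\newblock A-upper motives of reductive groups.
\newblock arXiv:2403.11030, version of 5 March 2025.

\bibitem{SGA3}
{\sc Demazure, M., and Grothendieck, A.}
\newblock {\em Sch\'emas en groupes III (SGA 3)}, vol.~153 of {\em Lecture
Notes in Math.}
\newblock Springer, Berlin, 1970.

\bibitem{EKM}
{\sc Elman, R., Karpenko, N., and Merkurjev, A.}
\newblock {\em The algebraic and geometric theory of quadratic forms}, vol.~56
of {\em Amer. Math. Soc. Colloq. Publ.}
\newblock American Mathematical Society, Providence, RI, 2008.

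\bibitem{shells}
{\sc Garibaldi, S., Petrov, V., and Semenov, N.}
\newblock Shells of twisted flag varieties and the Rost invariant.
\newblock {\em Duke Math. J. 165}, 2 (2016), 285--339.

\bibitem{Higman}
{\sc Higman, D.~G.}
\newblock Modules with a group of operators.
\newblock {\em Duke Math. J. 21} (1954), 369--376.

\bibitem{cellular}
{\sc Karpenko, N.~A.}
\newblock Cohomology of relative cellular spaces and of isotropic flag
varieties.
\newblock {\em Algebra i Analiz 12}, 1 (2000), 3--69.

\bibitem{outer}
{\sc Karpenko, N.~A.}
\newblock Upper motives of outer algebraic groups.
\newblock In {\em Quadratic forms, linear algebraic groups, and cohomology},
vol.~18 of {\em Dev. Math.} Springer, New York, 2010, pp.~249--258.

\bibitem{upper}
{\sc Karpenko, N.~A.}
\newblock Upper motives of algebraic groups and incompressibility of
Severi-Brauer varieties.
\newblock {\em J. Reine Angew. Math. 677} (2013), 179--198.

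\bibitem{Vishik}
{\sc Vishik, A.}
\newblock Motives of quadrics with applications to the theory of quadratic
forms.
\newblock In {\em Geometric methods in the algebraic theory of quadratic
forms}, vol.~1835 of {\em Lecture Notes in Math.} Springer, Berlin, 2004,
pp.~25--101.

\end{thebibliography}

\end{document}
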